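# Heisenberg-limited entanglement of randomly placed dipoles in three dimensions in polylogarithmic time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ dipolar spins at random, unknown sites of a three-dimensional crystal, driven by global rotations and long-wavelength field-gradient pulses. We prove that they can be brought to a GHZ state of any fixed fidelity below one, or to a squeezed state with $\xi^2=O(1/N)$, in a time $O(\ln^4N)$ at fixed density. A time $O(\ln N)$ suffices for $\xi^2=O(N^{-1+\kappa})$, for any $\kappa>0$. Gap-protection schemes for dipoles need times that grow as a power of $N$, and they rely on couplings of one sign. The present method needs no energy gap and does not resolve individual spins.

## I. Introduction

Dense ensembles of electronic spins, such as nitrogen-vacancy (NV) centers in diamond, are sensitive magnetometers, and entanglement could improve them further. The interaction available to create it is dipolar. Its strength varies randomly from pair to pair, and in a bulk sample it takes both signs.

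Cappellaro and Lukin [1], building on Ref. [2], proposed to turn most of this interaction into a Heisenberg coupling. Its gap confines the spins to the permutation-symmetric subspace, where a weak anisotropy acts as collective twisting [3]. For planar samples they estimated a time $N^{3/2}$ to reach a GHZ state. They also noted that in three dimensions the mean coupling vanishes and the gap may close.

Later work found scalable squeezing in finite-range magnets [4]. Köylüoğlu *et al.* [5] predicted Heisenberg scaling for planar dipoles in a time $N^{1/2}\ln N$; see Ref. [6] for related schemes. Positional disorder remains a serious obstacle even in the plane [7], although variational sequences work for small clusters [8]. In three dimensions, spin spirals wound by gradient pulses produce dynamics resembling one-axis twisting, which has been used to amplify signals [9,10]. Polylogarithmic GHZ preparation is known when individual spins or couplings can be controlled [11–13].

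Here we obtain polylogarithmic times for the Ising model of Ref. [1], in three dimensions and with unknown positions. The one added control is the gradient pulse, as used in Refs. [9,10]. To our knowledge, no earlier scheme reaches Heisenberg-limited squeezing or a high-fidelity GHZ state in subpolynomial time in such a sample.

Gradients have long been used to filter couplings [14] and to recover the distant dipolar field in NMR [15]. No filter can make the couplings uniform, because they vanish at the magic angle. We show that an approximate filter is enough if its errors sum to zero at every host site. We then bound the number of non-collective excitations, in the spirit of Ref. [16], in a way that tolerates an arbitrary Heisenberg term.

Section II states the result and constructs the effective Hamiltonian. Section III treats squeezing, and Section IV discusses sensing and the limits of the model. Three technical steps are proved in the Appendix.

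## II. Entanglement generation

### A. The disordered ensemble

The host crystal is a set $\Lambda$ of $M$ sites in a cube of side $L$. The sites are at least $a$ apart, and $M\ge\rho(L/a)^3$ for a fixed $\rho>0$. The shape is otherwise arbitrary. Spins $1/2$ occupy a uniformly random subset of $N$ sites and interact through

$$
H_{zz}=\sum_{i\ne j}d_{ij}S_i^zS_j^z,\qquad d_{ij}=\gamma D(x_i-x_j),\qquad D(r)=\frac{1-3\cos^2\theta_r}{|r|^3}. \tag{1}
$$

We set $\hbar=1$. The typical coupling is $\omega_d=\gamma N/L^3$.

The controls are instantaneous global rotations and gradient pulses $\exp(-i\sum_j q\cdot x_j\,S_j^z)$. A sequence may depend on $\Lambda$ and $N$, but not on which sites are occupied. The initial state $\psi_0$ is polarized along $x$. With $\mathbf J=\sum_i\mathbf S_i$, the GHZ state and the squeezing parameter [17] are

$$
\psi_{\rm GHZ}=\frac{e^{-i\pi J_z/2}+e^{i\pi J_z/2}}{\sqrt2}\,\psi_0,\qquad \xi^2=\frac{N\,\Delta J_z^2}{\langle J_x\rangle^2}.
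$$

Every state has $\xi^2\ge1/N$. Below, $C$ and $c$ are positive constants independent of $N$, which may change from line to line.

**Theorem.** *Fix $\epsilon,\kappa>0$. For all large $N$ and every host, each of the following is achieved by a single pulse sequence, with probability at least $1-\epsilon$ over the positions:*

*(a) fidelity at least $1-\epsilon$ with $\psi_{\rm GHZ}$, in a time $C\ln^4N/\omega_d$;*

*(b) $\xi^2\le C/N$, in a time $C\ln^4N/\omega_d$;*

*(c) $\xi^2\le CN^{-1+\kappa}$, in a time $C\ln N/\omega_d$.*

*The sequences have polynomially many pulses, all gradients satisfy $|q|\le C\ln^4N/L$, and the constants do not depend on the filling $N/M$.*

*(d) If the filling is bounded below, the states in (a) and (b) can also be prepared with only $O(N^\kappa)$ pulses, in a time $(\ln N)^C/\omega_d$.*

A cube whose side is the shortest gradient wavelength thus contains $N/\mathrm{polylog}\,N$ spins. From now on we set $L=1$ and $h=(N+1)/2$.

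### B. Creating a collective Hamiltonian

We first show that the anisotropic part of the interaction can be multiplied by a chosen function of the two positions. For a Fourier series $F(x,y)=\sum_{q,q'\in\mathbb Z^3}F_{qq'}e^{i(q\cdot x+q'\cdot y)}$, let $\|F\|_W=\sum|F_{qq'}|$.

**Lemma 1.** *Let $F$ be a real symmetric trigonometric polynomial. Let $A$ be a real symmetric traceless $3\times3$ matrix with $\mathrm{tr}A^2\le1$. Then some pulse cycle has the average Hamiltonian*

$$
\bar H=H_0+\frac{1}{20\sqrt2\,\|F\|_W}\sum_{i\ne j}d_{ij}F(x_i,x_j)\,\mathbf S_i^TA\,\mathbf S_j, \tag{2}
$$

*where $H_0$ commutes with all global rotations.*

*Proof.* Two gradient pulses, together with global rotations, conjugate $H_{zz}$ into

$$
H[On]=\sum_{i\neq j} d_{ij}\,(On(x_i)\cdot\mathbf S_i)(On(x_j)\cdot\mathbf S_j).
$$

Here $O$ is any rotation, and the pattern $n$ is

$$
n=(\cos\theta\cos\phi,\ \cos\theta\sin\phi,\ \sin\theta),\qquad \theta=q\cdot x+\alpha,\qquad\phi=(q'-q)\cdot x+\beta .
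$$

Let $O$ run over the 60 icosahedral rotations [18]. Under this group, the scalar, antisymmetric and symmetric traceless matrices carry inequivalent irreducible representations. Put $B=(\hat x\hat z^T+\hat z\hat x^T)/\sqrt2$. Schur orthogonality gives

$$
\langle On\,n'^TO^T\rangle_O=\tfrac13(n\cdot n')\,\mathbb 1,\qquad
\langle \mathrm{tr}(AOBO^T)\,On\,n'^TO^T\rangle_O=\tfrac15(n^TBn')\,A .
$$

Let $\alpha$ and $\beta$ run over $\{0,2\pi/3,4\pi/3\}$. When $n_z(x)n_x(y)$ is expanded into four sines, only one survives the following average:

$$
\langle\sin(2\alpha+\beta-\vartheta)\,n_z(x)n_x(y)\rangle_{\alpha,\beta}=\tfrac18\cos(q\cdot x+q'\cdot y+\vartheta).
$$

Now spend in the frame $(q,q',\alpha,\beta,O)$ a time proportional to

$$
|F_{qq'}|\,\big[1+\sin(2\alpha+\beta-\arg F_{qq'})\,\mathrm{tr}(AOBO^T)\big]\ \ge 0.
$$

The first term in the bracket gives a Heisenberg Hamiltonian $H_0$. The second gives the rest of Eq. (2). ∎

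The ideal choice $F=1/D$ is singular on the magic-angle cone. In Appendix A we remove a layer of thickness $\delta$ around the cone and compensate for the missing couplings, with the following result.

**Lemma 2.** *Let $a\le\delta\le\delta_0$, where $\delta_0$ is a small constant. There is a real symmetric $F$, depending only on $\Lambda$ and $\delta$, with $\|F\|_W\le C\delta^{-3/2}$. The terms with $|q|+|q'|>K$ contribute at most $C\delta^{-3/2}e^{-c\sqrt{\delta K}}$ to this norm. On distinct host sites, $e(x,y)=F(x,y)D(x-y)-1$ satisfies*

$$
\sum_{y\ne x}e(x,y)=0\quad\text{for every }x,\qquad
\sigma^2\equiv\frac1{M(M-1)}\sum_{x\ne y}e(x,y)^2\le C\delta. \tag{3}
$$

For the occupied sites put $e_{ij}=e(x_i,x_j)$ and $e_{ii}=0$. We measure the remaining disorder by

$$
\eta^2=\frac1{N^2}\Big[\sum_{ij}e_{ij}^2+\sum_i\Big(\sum_je_{ij}\Big)^2+\Big(\sum_{ij}e_{ij}\Big)^2\Big].
$$

For sampling without replacement, Eq. (3) gives

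$$
\mathbb E\,e_{12}^2=\sigma^2,\qquad \mathbb E\,e_{12}e_{13}=-\frac{\sigma^2}{M-2},\qquad \mathbb E\,e_{12}e_{34}=\frac{2\sigma^2}{(M-2)(M-3)} .
$$

The three terms of $\eta^2$ therefore have means at most $\sigma^2$, $\sigma^2$ and $4\sigma^2$.

We will only use $\delta\ge c/\ln^2N$, so $a\le CN^{-1/3}\le\delta$ for large $N$. Truncating $F$ at $K=C\delta^{-1}\ln^2N$ changes it by at most $N^{-6}$. By a union bound, all spins are at least $1/N$ apart, except with probability $C/N$. In that case $|D|\le2N^3$ for every pair, and the truncation changes $\eta$ by $O(N^{-2})$.

Since $A$ is traceless, $\mathbf S_i^TA\mathbf S_i=0$. Equation (2) becomes

$$
\bar H=H_0+\Gamma\Big(\frac{\mathbf J^TA\mathbf J}{h}+R\Big),\qquad
R=\sum_{ab}A_{ab}R^{ab},\qquad R^{ab}=\frac1h\sum_{ij}e_{ij}S_i^aS_j^b. \tag{4}
$$

By Markov's inequality, with probability at least $1-\epsilon$,

$$
\Gamma\ge c\,\omega_d\,\delta^{3/2},\qquad \eta\le C\sqrt{\delta/\epsilon}. \tag{5}
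$$

The rate $\Gamma$ does not depend on the occupied sites. We use the scaled time $s=\Gamma t$, and from here on $\eta$ denotes the upper bound in Eq. (5).

We work with $\bar H$ in the main text. Appendix C replaces it by finite pulse sequences, with an error of at most $1/N$ in the state.

### C. Confinement without a gap

The term $H_0$ is strong, random and of mixed sign, so it provides no useful gap. However, it commutes with $\mathbf J$. Let $J$ be the total-spin quantum number. Then

$$
\mu=N/2-J+1
$$

is one more than the number of non-collective excitations, and only $R$ can change it.

**Lemma 3.** *For every vector $\varphi$, $\ \|R^{ab}\varphi\|\le C\eta\,\|\mu\varphi\|$.*

*Proof.* The operator $\sum_{ab}(R^{ab})^2$ commutes with rotations. Its largest eigenvalue in the sector $J$ is therefore attained at $J_z=J$, where exactly $n=\mu-1$ spins point down. It suffices to show $\|R^{ab}\varphi\|\le C\eta(n+1)$ for unit vectors with $n$ down spins.

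Each $S_i^a$ is a combination of $1$, $S_i^\pm$ and $n_i=\frac12-S_i^z$. The constant term is bounded using $|\sum e_{ij}|\le N\eta$. If $X_i$ and $Y_i$ each stand for $n_i$ or $S_i^+$, then

$$
\sum_i\|X_i\varphi\|^2=n,\qquad\sum_{i\ne j}\|X_iY_j\varphi\|^2\le n^2 .
$$

The Cauchy–Schwarz inequality bounds $\sum e_{ij}X_i\varphi$ by $N\eta\sqrt n$, and $\sum e_{ij}X_iY_j\varphi$ by $N\eta n$. The adjoint operators obey the same bounds with $n+2$ in place of $n$. The only remaining term conserves $n$, and for a unit vector $\varphi'$ in the same sector,

$$
\Big|\Big\langle\varphi',\sum e_{ij}S_i^-S_j^+\varphi\Big\rangle\Big|\le\sum|e_{ij}|\,\|S_i^+\varphi'\|\,\|S_j^+\varphi\|\le N\eta n .
$$

Dividing by $h$ completes the proof. ∎

On the symmetric subspace $\mu=1$, and $H_0$ acts as a number. By Duhamel's formula, Eq. (4) therefore reproduces any collective twisting sequence of scaled duration $s$, up to a phase, with an error of at most $C\eta s$.

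Appendix B gives a collective sequence of duration $C_\epsilon\ln N$ that maps $\psi_0$ to within $\epsilon/4$ of $\psi_{\rm GHZ}$. Take $\delta=c_\epsilon/\ln^2N$ with $c_\epsilon$ small. The disorder then adds at most $\epsilon/4$ to the error, and the time is $C\delta^{-3/2}\ln N/\omega_d=C\ln^4N/\omega_d$. This proves part (a).

## III. Spin squeezing

High fidelity does not imply Heisenberg-limited squeezing, because a small admixture can dominate the variance. We therefore bound the moments directly.

Choose $A$ so that the collective term in Eq. (4) is the two-axis twisting operator $T=\{J_y,J_z\}/2h$. Let $\psi$ be the state at a time $0\le s\le\frac12\ln N$, and assume that $\eta$ is small. We write $X\lesssim Y$ for $X\le CN^{C\eta}Y$.

Two facts are used repeatedly. First, if $X$ commutes with $H_0$ and $i[T+R,X]=\lambda X+Y$ with $\lambda$ real, then

$$
\frac{d}{ds}\|X\psi\|\le\lambda\|X\psi\|+\|Y\psi\|. \tag{6}
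$$

Second, let $X$ be $\mu$, $J_z$ or $\nu=h-J_x$. Note that $\nu\ge\mu/2$. Since $R$ is a tensor operator of rank two, $R=\sum_{|l|\le2}R_l$, where $R_l$ shifts $X$ by $l$. Each $R_l$ is a Fourier component of $e^{i\theta X}Re^{-i\theta X}$. As $X$ commutes with $\mu$, it also obeys Lemma 3. From $[X^k,R]=\sum_lR_l[(X+l)^k-X^k]$ we get

$$
\|[X^k,R]\psi\|\le C_k\,\eta\,\|\mu(1+|X|)^{k-1}\psi\|. \tag{7}
$$

*Excitations and polarization.* The operator $T$ commutes with $\mu$. It is a sum of two terms $T_\pm$, proportional to $(J_y\mp iJ_z)^2/4h$, which shift $\nu$ by $\pm2$. The ladder matrix elements give $\|T_\pm\varphi\|\le\frac12\|(\nu+2)\varphi\|$. Hence

$$
\frac d{ds}\|\mu^k\psi\|\le C_k\eta\|\mu^k\psi\|,\qquad
\frac d{ds}\|\nu^k\psi\|\le(2k+C_k\eta)\|\nu^k\psi\|+C_k\|\nu^{k-1}\psi\| .
$$

Integration and induction on $k$ give, for each fixed $k$,

$$
\|\mu^k\psi\|\lesssim1,\qquad\|\nu^k\psi\|\lesssim e^{2ks}. \tag{8}
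$$

*A rough bound on $J_z^3$.* Moving the ladder operators to the left gives $i[T,J_z^3]=-3J_xJ_z^3/h+Y$, with $\|Y\psi\|\le C\|(1+J_z^2)\psi\|$. The first term can increase $\zeta=\|J_z^3\psi\|$ only through the spectral projector $\Pi$ on $J_x<0$. By Eq. (7) and Hölder's inequality for the commuting operators $\mu$ and $J_z$,

$$
\dot\zeta\le3\|\Pi J_z^3\psi\|+C\|\mu^3\psi\|^{1/3}(1+\zeta)^{2/3}.
$$

Since $J_z^3$ shifts $\nu$ by at most three,

$$
\|\Pi J_z^3\psi\|\le h^3(h-3)^{-30}\|\nu^{30}\psi\|\lesssim N^3(e^{2s}/N)^{30}.
$$

The last expression is at most one for $s\le s_0=0.45\ln N$. For later times we use $\|\Pi J_z^3\psi\|\le\zeta$.

Thus $w=(1+\zeta)^{1/3}$ obeys $\dot w\lesssim1$ before $s_0$, and $\dot w-w\lesssim1$ afterwards. Initially $w\le C\sqrt N$, and $s-s_0\le s/10$ throughout. Therefore

$$
\|J_z^3\psi\|^{1/3}\lesssim\sqrt N\,e^{s/10}. \tag{9}
$$

*The squeezed component.* Let $G=\{\nu,J_z\}/2h$. We have $i[T,J_x]=(J_z^2-J_y^2)/h$ and $\{J_x,\{J_x,J_z\}\}=2\{J_x^2,J_z\}-J_z$. These lead to the exact relations

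$$
i[T,J_z]=-J_z+G,\qquad i[T,G]=G-E,\qquad E=\frac{2J_z^3+(h^2-\mathbf J^2+\frac14)J_z}{h^2}. \tag{10}
$$

Here $0\le h^2-\mathbf J^2+\frac14\le2h\mu$. Commutators of $R$ with components of $\mathbf J$ are again combinations of the $R^{ab}$. Lemma 3, Hölder's inequality and Eqs. (8) and (9) then give

$$
\|E\psi\|+\|[R,G]\psi\|\le\frac{C\zeta}{h^2}+\frac Ch\big(\|\mu J_z\psi\|+\|\mu\nu\psi\|\big)\lesssim\frac{e^{0.3s}}{\sqrt N}+\frac{e^{2s}}N .
$$

Initially $\|G\psi_0\|=\|J_z\psi_0\|/h\le N^{-1/2}$. Equation (6) with $\lambda=1$ yields

$$
\|G\psi\|\lesssim e^s/\sqrt N+e^{2s}/N\lesssim1 .
$$

Equation (6) with $X=J_z$ and $\lambda=-1$, together with Eq. (7), now gives

$$
\|J_z\psi\|\lesssim\sqrt N\,e^{-s}+1 .
$$

We stop at $e^{2s}=cN^{1-C\eta}$, with the constants chosen so that Eq. (8) guarantees $\|\nu\psi\|\le h/2$. Then $\langle J_x\rangle\ge h/2$, and

$$
\xi^2\le C\,N^{-1+C\eta}. \tag{11}
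$$

With $\delta=1/\ln^2N$ the factor $N^{C\eta}$ is bounded, which proves part (b). A sufficiently small constant $\delta$ proves part (c). An error $1/N$ in the state changes $\|J_z\psi\|$ and $\langle J_x\rangle$ by $O(1)$, so Eq. (11) also holds for the finite sequences of Appendix C.

## IV. Application to magnetic sensing

The squeezed state of part (b) measures a small rotation about $y$ with uncertainty $\xi/\sqrt N\le C/N$, using only the total magnetization. During the interrogation, the three-axis cycle of Ref. [1] makes the average interaction isotropic, so that it does not affect collective observables.

Static local detunings $\sum_i\omega_iS_i^z$ drop out of the average Hamiltonian (2). They transform as vectors, while the weights in Lemma 1 have only components of rank zero and two.

The method also improves the planar estimate of Ref. [1]. If the quantization axis is normal to the plane, take $F=|x-y|^3$ times a smooth cutoff. This function is $C^2$, so in two dimensions $\|F\|_W$ is finite. Without truncation, $R=0$ for every arrangement of the spins. At fixed areal density $\Gamma\propto N^{-1/2}$, and the GHZ state takes a time $O(\sqrt N\ln N)$ instead of $N^{3/2}$.

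These results are asymptotic, and the constants are not optimized. We have assumed full polarization, ideal pulses, and knowledge of $N$ and of the shape of the host. Fluctuating noise is not included, and without a gap we do not claim the noise suppression discussed in Ref. [1].

## V. Conclusions

Unknown positions and the changing sign of the dipolar interaction do not prevent fast collective entanglement in a bulk sample. With coarse gradient pulses, GHZ states and Heisenberg-limited squeezing are reached in a time $O(\ln^4N)$. It remains open whether the exponent 4 can be lowered, and whether uniform pulses alone can give polylogarithmic times.

## Appendix

### A. The magic-angle filter

We prove Lemma 2. Write $D=Q/|r|^5$, with $Q=r_1^2+r_2^2-2r_3^2$.

Fix an even function $0\le\chi\le1$ that equals one on $[-1,1]$, vanishes outside $[-2,2]$, and obeys $|\chi^{(l)}|\le C^{l+1}l!^2$. This is a standard Gevrey cutoff. Put $\chi_3(r)=\chi(r_1)\chi(r_2)\chi(r_3)$, and define on the torus of side $2\pi$

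$$
g=\chi_3\,\chi(Q/\delta),\qquad f=\chi_3\,|r|^5\,\Theta(Q),\qquad\Theta(Q)=\frac{1-\chi(Q/\delta)}Q .
$$

On differences of host sites, $fD=1-g$.

At fixed $r_3$, the set $|Q|\le\tau$ has area at most $2\pi\tau$. Its volume in a bounded region is therefore $O(\tau)$. Place disjoint balls of radius $a/2\le\delta$ on the host sites. This shows that, for each $x$, at most $C\delta/a^3\le C\delta M$ sites $y$ have $g(x-y)\ne0$.

*Fourier norm of $f$.* Let $\Box=\partial_1^2+\partial_2^2-\frac12\partial_3^2$ and $P=\chi_3|r|^5$. Direct differentiation gives

$$
\Box f=P\,(4Q\Theta''+6\Theta')+4\Theta'\,r\cdot\nabla P+\Theta\,\Box P .
$$

The function $f$ vanishes for $|r|^2\le\delta/2$. By the product and chain rules, every derivative of order $l$ of $f$ or of $\delta\,\Box f$ is bounded by

$$
C^{l+1}\,l!^2\,\delta^{-l}/(|Q|+\delta).
$$

For $g$, the factor $1/(|Q|+\delta)$ is replaced by the indicator of $|Q|\le2\delta$. The squared $L^2$ norms of these two factors are $O(1/\delta)$ and $O(\delta)$.

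Let $E_k=e^{c\sqrt{\delta|k|}}$ and $Q^*(k)=k_1^2+k_2^2-k_3^2/2$. We have $E_k^2\le2\sum_l(4c^2\delta|k|)^l/(2l)!$. For small $c$, Parseval's identity then gives

$$
\sum_k|\hat f_k|^2\big(1+\delta^2Q^*(k)^2\big)E_k^4\le \frac C\delta,\qquad\sum_k|\hat g_k|^2E_k^4\le C\delta. \tag{A1}
$$

At fixed $k_3$, the points with $l\le\delta Q^*<l+1$ lie in an annulus of area at most $\pi/\delta$. At most $C(1/\delta+K)$ of them have $k_1^2+k_2^2\le K^2$. Summing over these points, then over $l$ and $k_3$, gives

$$
\sum_k\frac{E_k^{-2}}{1+\delta^2Q^*(k)^2}\le C\delta^{-2}.
$$

Define the submultiplicative norm $\|u\|_*=\sum_k|\hat u_k|E_k$. The Cauchy–Schwarz inequality now yields $\|f\|_*\le C\delta^{-3/2}$.

*Balancing the sums.* This step is an additive analogue of matrix scaling [19]. Define

$$
\mathcal Gu(x)=\frac1M\sum_{y\in\Lambda}g(x-y)u(y).
$$

The large sieve inequality [20] states that, for points separated by $a$,

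$$
\sum_{|k|\le K}\Big|\sum_yc_ye^{-ik\cdot y}\Big|^2\le C(K+1/a)^3\sum_y|c_y|^2 .
$$

For $c_y=u(y)/M$, the right side is at most $C(1+\delta K)^3\|u\|_\infty^2$. The sum over all $k$ with weight $E_k^{-2}$ is therefore at most $C\|u\|_\infty^2$. With Eq. (A1) and the Cauchy–Schwarz inequality, we obtain $\|\mathcal Gu\|_*\le C\sqrt\delta\,\|u\|_*$.

For small $\delta$, the contraction principle then gives a real solution of

$$
u=\tfrac12+u\,\mathcal G1+\mathcal Gu,\qquad\|u-\tfrac12\|_*\le C\sqrt\delta .
$$

Let $\bar u$ be the mean of $u$ on $\Lambda$. For every host site $x$,

$$
\frac1M\sum_{y}[1-g(x-y)]\,[u(x)+u(y)]=\tfrac12+\bar u ,
$$

and the term $y=x$ vanishes because $g(0)=1$. Set

$$
F(x,y)=\frac{M-1}{M(\frac12+\bar u)}\,f(x-y)\,[u(x)+u(y)].
$$

The sums in Eq. (3) then vanish. Moreover $|e(x,y)|\le Cg(x-y)+C\sqrt\delta$, so $\sigma^2\le C\delta$. The bounds on $\|f\|_*$ and $\|u\|_*$ give both statements about the Fourier coefficients. ∎

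### B. A collective sequence for the GHZ state

The fast protocols of Refs. [12,13] use a separate control qubit, whereas we need a permutation-symmetric sequence. We borrow from them the use of two-axis twisting to magnify wave packets.

The available gates, of either sign and of duration $|s|$, are

$$
\mathsf D(s)=e^{-isT},\qquad\mathsf K(s)=e^{-isJ_y^2/h},\qquad\mathsf F(s)=e^{-isJ_z^2/2h}.
$$

Since they can be inverted, it suffices to map $\psi_{\rm GHZ}$ to $\psi_0$ with error $O(\epsilon)$. We drop global phases, and $o(1)$ refers to $N\to\infty$.

*Angle representation.* Represent the Dicke state $|m\rangle$ by $e^{im\phi}/\sqrt{2\pi}$ in $L^2(-\pi,\pi)$, and let $m$ range over $\mathbb Z+N/2$. Then $J_z=p=-i\partial_\phi$ and

$$
J_\pm=\sqrt{\max\{h^2-(p\mp\tfrac12)^2,\,0\}}\;e^{\pm i\phi}.
$$

These operators preserve the physical subspace. For $|p|\le h/2$, expanding the square root gives

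$$
T=\tfrac12\{p,\sin\phi\}+O\Big(\frac{|p|^3}{h^2}\Big)\sin\phi+O\Big(\frac{1+p^2}{h^2}\Big),\qquad
J_y^2=(h^2-p^2)\sin^2\phi+O(1+|p|).
$$

The remainders are functions of $p$, multiplied by shifts of at most two units.

Consider a smooth wave function supported away from $\pm\pi$ and where $|\sin\phi|\le Cb$. Suppose that $\|\partial^k\psi\|\le C_kP^k$ for all $k$, with $1/b\le P\le h^{3/4}$. Components with $|p|>h/2$ are then smaller than any power of $1/h$. We may replace $T$ by $\frac12\{p,\sin\phi\}$, and $J_y^2/h$ by $h\sin^2\phi$. By Duhamel's formula, the errors per unit duration are at most

$$
CP^3b/h^2\quad\text{for }\mathsf D,\qquad C(P^2b^2+P)/h\quad\text{for }\mathsf K. \tag{B1}
$$

Let $u=\tan(\phi/2)$. For $f(v)\in L^2(\mathbb R)$, define the state at scale $\ell$ by

$$
\Psi_\ell[f](\phi)=\sqrt{u'(\phi)/\ell}\;f(u(\phi)/\ell).
$$

The flow $\dot\phi=\sin\phi$ is $\dot u=u$. The simplified gates therefore act as

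$$
\mathsf D(s):\ \ell\to e^s\ell,\qquad\mathsf K(\beta):\ f\to e^{-i\beta hV(\ell v)}f,\qquad V(u)=\frac{4u^2}{(1+u^2)^2}.
$$

If $f$ is supported in $\frac12\le|v|\le2$ and $\|f^{(k)}\|\le C_kh^{k/2}$, we can take $b=\min(\ell,1/\ell)$ and $P=\sqrt h/b$. For $b\ge h^{-1/4}$, the error rates (B1) become

$$
C/(\sqrt h\,b^2)\quad\text{for }\mathsf D,\qquad C\quad\text{for }\mathsf K. \tag{B2}
$$

We will choose a profile $g$, a small number $\lambda$ and a large number $K$, in that order, all independent of $N$.

*Step 1: contraction.* By the de Moivre–Laplace theorem and Poisson summation, $\psi_0=h^{1/4}g_0(\sqrt h\,\phi)+o(1)$, where $g_0(x)=\pi^{-1/4}e^{-x^2/2}$. Let $g$ be an even, smooth, compactly supported unit vector within $\epsilon$ of $g_0$. Then $\psi_{\rm GHZ}$ is within $\epsilon+o(1)$ of $\Psi_1[f_1]$, where

$$
f_1(v)=2^{-1/2}h^{1/4}\,g\big(\sqrt h\,(|v|-1)\big).
$$

Contract to the scale $\ell_0=Kh^{-1/4}$. By Eq. (B2), the error is at most $C/K^2+o(1)$. Up to $o(1)$, we now have two copies of $g$ of width $w=2\ell_0/\sqrt h$, centered at $\pm\phi_0=\pm2\arctan\ell_0$.

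*Step 2: spreading.* Apply $\mathsf F(t)$ with $t=4\lambda K^2$. This is exactly free propagation, with kernel proportional to $e^{ih(\phi-\phi')^2/2t}$. Since $hw^2\to0$, each packet becomes

$$
e^{ih(\phi\mp\phi_0)^2/2t}\,(2\lambda\ell_0)^{-1/2}\,\hat g\Big(\frac{\phi\mp\phi_0}{2\lambda\ell_0}\Big)+o(1).
$$

The periodic images are negligible, because the packets decay rapidly on the scale $\ell_0\to0$.

Choose $\lambda$ so small that a smooth cutoff to $|v\mp1|\le\frac12$ costs at most $\epsilon$. Insert $\phi=2\arctan(\ell_0v)$ and use $\sqrt h\,\ell_0^2=K^2$. The state becomes $\Psi_{\ell_0}[e^{i\Phi}f_2]+o(1)$, where $f_2$ is even, smooth and independent of $N$ and $K$, and

$$
\Phi(v)=\frac{\sqrt h}{2\lambda}(|v|-1)^2-\frac{K^2}{3\lambda}(|v|-1)(|v|^3-1).
$$

*Step 3: removing the large phase.* We build $|v|$ from geometrically spaced scales, as in rational approximation [21]. Let $\Delta=1/\ln h$ and $\ell_k=\ell_0e^{k\Delta}$. The function $e^{-s}V(e^s)=e^{-s}\,\mathrm{sech}^2s$ has integral $\pi$, and it is analytic and decays exponentially in the strip $|\mathrm{Im}\,s|\le1$. Poisson summation gives

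$$
\Delta\sum_{k\in\mathbb Z}V(\ell_kv)/\ell_k=\pi|v|\,[1+O(h^{-2\pi})].
$$

On the support of $f_2$, the terms with $\ell_k>h^{1/5}$ contribute $O(h^{-3/5})$. The terms with $k<0$ contribute $\alpha v^2+O(\ell_0^3)$, where $\alpha=4\Delta\sum_{k<0}\ell_k\le4\ell_0$.

Dilate through the scales $\ell_0\le\ell_k\le h^{1/5}$ and apply $\mathsf K(\beta_k)$ at each. Apply one additional gate $\mathsf K(\beta)$ at $\ell_0$. Choose

$$
\beta_k=-\frac{\Delta}{\pi\lambda\sqrt h\,\ell_k},\qquad\beta=\frac{1-2\alpha/\pi}{8\lambda K^2}.
$$

The total phase subtracted is

$$
\frac{\sqrt h}{2\lambda}(v^2-2|v|)-\frac{K^2}{\lambda}v^4+o(1).
$$

Then return to $\ell=1$.

The $v$-derivatives of $V(\ell v)$ are $O(\min(\ell^2,\ell^{-2}))$ on the support. Hence, for large $N$, each derivative of every intermediate phase is $O(\sqrt h)$, with a constant independent of $K$. Equation (B2) therefore applies throughout. Since $\sum|\beta_k|=o(1)$, the error of this step is at most $C/K^2+o(1)$.

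Choose $K$ so that the errors $C/K^2$ of Steps 1 and 3 are below $\epsilon$. The state is now within $O(\epsilon)+o(1)$ of $\Psi_1[f_3]$, where $f_3$ is an even unit vector independent of $N$.

*Step 4: reshaping.* Two operations can be applied to a fixed $f$ with error $o(1)$ and duration $O(\ln N)$:

- Multiplication by $e^{i\beta V(\ell v)}$, for any fixed $\beta$ and $\ell$.
- The propagator $e^{i\tau\partial_v^2/2}$. Contract to $\ell=h^{-1/2}$, where $\Psi_\ell[f]=(2\ell)^{-1/2}f(\phi/2\ell)+o(1)$. Then apply $\mathsf F(4\tau)$ and dilate back.

For smooth, compactly supported $f$, the error bound follows from Eq. (B1) with $b=1/P=\min(\ell,1)$. It extends to all $f\in L^2$ by density.

We have $V(\ell v)=\mathrm{sech}^2(\ln\ell+\ln|v|)$, and the Fourier transform of $\mathrm{sech}^2$ has no zeros. Its translates thus span a dense subspace of $L^2$. By dominated convergence, finitely many operations of the first kind approximate multiplication by any even phase.

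Two phase masks and one propagation convert any even profile $f$ approximately into any other even profile $\tilde f$, as in optical beam shaping [22]. To see this, we may assume that both are smooth and positive. Let $Y$ be the odd increasing map with $\tilde f(Y)^2Y'=f^2$, and let $W'=Y$. Multiply $f$ by $e^{i(W-v^2/2)/\tau}$ and apply $e^{i\tau\partial_v^2/2}$. The result has modulus

$$
(2\pi\tau)^{-1/2}\Big|\int e^{i(W(v)-vy)/\tau}f(v)\,dv\Big| .
$$

Cut $f$ off smoothly at large $|v|$. As $\tau\to0$, stationary phase gives the pointwise limit $f(v)/\sqrt{Y'(v)}$ at $Y(v)=y$, which is $\tilde f(y)$ up to the cutoff. The norms agree, so the convergence also holds in $L^2$. Fix a small $\tau$, and remove the remaining even phase with the second mask.

Finally, take $\tilde f\propto e^{-2v^2}$ and contract to $\ell=h^{-1/2}$. This gives $\psi_0$ with error $O(\epsilon)+o(1)$. The whole sequence has $O(\ln^2N)$ gates and duration $C_\epsilon\ln N$. ∎

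### C. Coherent averaging with finitely many pulses

A cycle of duration $\tau$ differs from $e^{-i\tau\bar H}$ by at most $C(\tau\|H_{zz}\|)^2$. When all spins are at least $1/N$ apart, $\|H_{zz}\|\le\gamma N^5$. Polynomially many cycles therefore give a total error below $1/N$. This completes parts (a)–(c).

Part (d) needs cycles that are accurate to a high fixed order $k$. The usual high-order formulas require negative times, and $H_{zz}$ is not reversible by our frames. We use the fact that rotation-invariant errors are harmless, together with a symmetrization argument of Sussmann [23]. Constants may now depend on $k$ and on the filling.

*Algebraic setting.* Lemma 1 uses $m\le(\ln N)^C$ patterns $n$, and we may assume $m\ge k$. For each pattern, $H[On]$ is linear in $O\otimes O$. Let $\mathcal V$ be the span of these matrices for $O\in SO(3)$. Take one copy of $\mathcal V$ per pattern, and form the free nilpotent Lie algebra of step $k$ on their sum. Rotations act on this algebra and on its Lie group.

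A *word* is a product of factors $\exp(t\,O\otimes O)$ with $t\ge0$, and it describes a pulse sequence. Its duration is the sum of the $t$'s. Let $X$ be the bounded element of degree one that represents the anisotropic part $\bar H-H_0$.

We claim that, for some $\lambda\ge m^{-C}$, there is a word of length and duration at most $m^C$ equal to $z\,e^{\lambda X}$, where $z$ is rotation invariant and $|\log z|\le m^C$.

*A fixed number of patterns.* First take $k$ patterns. Call a group element regular if it has a neighborhood consisting of words of bounded length and duration. Krener's theorem [24] says that such words cover an open set whenever the generators generate the Lie algebra. Regular elements therefore exist. Their rotations and products are again regular.

Suppose that $g$ is regular and that $\log g$ is invariant in degrees below $p$. By Ref. [25], there is a finite set of rotations whose unweighted average equals the Haar average on the degree-$p$ subspace. Modulo higher degrees, this subspace is central. The product of the rotated copies of $g$ is therefore invariant through degree $p$. After $k$ rounds we have a regular invariant element.

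*All patterns.* For each set $I$ of $k$ patterns, let $z_I$ be a copy of that element, and put $z=\prod_Iz_I$. If $Y_I$ lies in the subalgebra of $I$ and $|Y_I|\le c$, then $z_Ie^{Y_I}$ is a word of bounded length and duration. We solve

$$
\log\Big(z^{-1}\prod_Iz_Ie^{Y_I}\Big)=\lambda X
$$

degree by degree.

By the Baker–Campbell–Hausdorff formula, the degree-$p$ part of the left side is $\sum_IY_I^{(p)}$ plus a polynomial in the components of lower degree. This polynomial has no constant term, and its coefficients are bounded by $m^C$. Every Lie monomial of degree at most $k$ belongs to some $I$. The equations can thus be solved in turn, with $|Y_I|\le m^C\lambda$. This proves the claim.

*Error of a cycle.* Run the word with all times multiplied by $\tau$. Write $z=\prod_{p\le k}e^{Z_p}$, with $Z_p$ invariant and homogeneous of degree $p$. The propagator $U(\tau)$ agrees through order $\tau^k$ with

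$$
U'(\tau)=Z(\tau)\,e^{-i\lambda\tau(\bar H-H_0)},
$$

where $Z(\tau)$ is a unitary that commutes with global rotations.

We bound the difference as in Ref. [26]. The operator $U'^{-1}U$ is a product of at most $m^C$ exponentials. Its logarithmic derivative is a sum of unitary conjugates of their generators. Expand each conjugation by Taylor's formula. All terms below order $\tau^k$ cancel, and the remainders are bounded by nested commutators of $p$ Hamiltonians $H[On]$, with $k<p\le2k$.

Each new coupling in such a commutator must share a spin with an earlier one. Its norm is therefore at most $CN\Omega^p$, where $\Omega$ is any bound on $\max_i\sum_j|d_{ij}|$. For $\Omega\tau\le1$ we obtain

$$
\|U-U'\|\le m^CN(\Omega\tau)^{k+1}.
$$

When the filling is bounded below, summing $|D|$ over the host allows $\Omega=C\omega_d\ln N$. Choose $\Omega\tau=N^{-3/k}$, shortening the last cycle of each gate as needed. The protocol then uses $N^{3/k}(\ln N)^C$ pulses and takes a time $(\ln N)^C/\omega_d$. Its total error is at most $N^{-2}(\ln N)^C$.

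The factors $Z(\tau)$ act as phases on the symmetric subspace, and they preserve every moment estimated in Section III. Taking $k>3/\kappa$ proves part (d). ∎
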